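\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\C {\mathbb{C}}
\def\Z {\mathbb{Z}}
\def\Q {\mathbb{Q}}
\def\F {\mathbb{F}}
\def\P {\mathbb{P}}
\def\HH {\mathbb{H}}
\def\OO {\mathcal{O}}
\def\GL {\mathrm{GL}}
\def\SL {\mathrm{SL}}
\def\Sp {\mathrm{Sp}}
\def\lct {\mathrm{lct}}
\def\le {\leqslant}
\def\ge {\geqslant}

\title[A nine-dimensional exceptional quotient singularity]
{A nine-dimensional exceptional quotient singularity without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{All varieties are defined over $\mathbb{C}$.}

\begin{document}

\begin{abstract}
We give a short computer-free proof of the theorem of Cheltsov and
Shramov that the quotient of $\C^9$ by the group
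$3^{1+4}:\Sp_4(3)$ is an exceptional singularity.
\end{abstract}

\maketitle

Let $\bar{G}$ be a finite group of automorphisms of $\P^N$, and let
$\alpha_{\bar{G}}(\P^N)$ be the equivariant $\alpha$-invariant of
Tian~\cite{Ti87}. Rubinstein showed in \cite{Rub08} that the
inequality $\alpha_{\bar{G}}(\P^N)>1$ makes the Ricci iteration of a
$\bar{G}$-invariant K\"ahler form in $\mathrm{c}_1(\P^N)$ converge
to a K\"ahler--Einstein form, and he asked whether this inequality
can hold. His question turned out to be closely tied to the following
class of singularities.

\begin{definition}[{\cite{Sho00}}]
A Kawamata log terminal germ $(X\ni O)$ is \emph{exceptional} if,
whenever $D$ is an effective $\Q$-divisor with $(X,D)$ log canonical,
no resolution of $X$ carries two exceptional divisors of
discrepancy $-1$ with respect to $(X,D)$.
\end{definition}

There are exceptional quotient singularities in dimensions two to six,
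and there are none in dimension seven
(see \cite{Sho00}, \cite{MarPr99}, \cite{ChSh09}, \cite{ChSh10}).
Cheltsov and Shramov found one in dimension nine. Our aim is to give
a simpler proof of their result, which is the following

\begin{theorem}[{\cite{ChSh11}}]
\label{theorem:main}
Let $G\subset\SL_9(\C)$ be a subgroup isomorphic to
$3^{1+4}:\Sp_4(3)$, and let $\bar{G}$ be its image in
$\mathrm{Aut}(\P^8)$. Then
$10/9\le\alpha_{\bar{G}}(\P^8)\le 4/3$, and the singularity $\C^9/G$
is exceptional.
\end{theorem}

Both assertions concern one algebraic invariant. Denote by
$\lct(\P^N,\bar{G})$ the infimum of the log canonical thresholds of
all $\bar{G}$-invariant effective $\Q$-divisors of degree $N+1$
on~$\P^N$.

\begin{theorem}[{\cite[Theorem~A.3]{ChSh08},
\cite[Theorem~1.17]{ChSh09}}]
\label{theorem:criterion}
Let $G\subset\SL_{N+1}(\C)$ be a finite group with image $\bar{G}$ in
$\mathrm{Aut}(\P^N)$. Then $\alpha_{\bar{G}}(\P^N)=\lct(\P^N,\bar{G})$.
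If this number exceeds~$1$, then $\C^{N+1}/G$ is exceptional.
\end{theorem}

To estimate the threshold we use the same general facts on log
canonical centers as \cite{ChSh11}.

\begin{theorem}
\label{theorem:centers}
Let $\Delta$ be an effective $\Q$-divisor on $\P^N$ such that
$(\P^N,\Delta)$ is log canonical, let $S$ be a minimal log canonical
center of this pair, and let $H$ be a hyperplane.
\begin{itemize}
\item[(i)] Distinct minimal centers are disjoint
\cite[Proposition~1.5]{Kaw97}.
\item[(ii)] The variety $S$ is normal, and for every rational
$\delta>\deg\Delta$ one has $K_S+B\sim_{\Q}(\delta-N-1)H\vert_S$ for
some effective $\Q$-divisor $B$ \cite[Theorem~1]{Kaw98}.
\item[(iii)] If $\Delta$ is invariant under a finite group $\bar{G}$,
then for every rational $\delta>\deg\Delta$ there is an effective
$\Q$-divisor $\Delta'$ of degree $\delta$ such that $(\P^N,\Delta')$
is log canonical and its centers are exactly the varieties $g(S)$,
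$g\in\bar{G}$ \cite[Lemma~2.8]{ChSh09}.
\item[(iv)] If $\mathcal{I}$ is the ideal sheaf of the union of all
centers of $(\P^N,\Delta)$, then $H^i(\mathcal{I}(m))=0$ for $i\ge 1$
and $m>\deg\Delta-N-1$ (Nadel vanishing, \cite[Theorem~9.4.8]{La04}).
\end{itemize}
\end{theorem}

The proof in \cite{ChSh11}, which is the only earlier one known to us,
assumes that $\lct(\P^8,\bar{G})<10/9$ and studies the Hilbert
polynomial of the orbit $V$ of a minimal center. It uses GAP to find
the least degree of a semi-invariant and to decompose the symmetric
powers of the representation up to the ninth, as well as two tensor
products. Four computer searches through the possible Hilbert
polynomials then leave two candidates, which are excluded separately.

We keep the variety $V$. We also take from \cite{ChSh11} the
divisibility by $9$ in Remark~\ref{remark:nine}, the use of finite
differences of the Hilbert polynomial, the genus bound in
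Lemma~\ref{lemma:curve}, and the idea of multiplying equations of $V$
by linear forms. The new point is to exploit that the ideal of $V$ is
\emph{prime}. The group $G$ contains so many diagonal matrices that
their common eigenvectors of small degree involve very few monomials.
From an equation of $V$ of degree $4$ or $5$ one thus gets reducible
equations, and hence cubic ones (Lemma~\ref{lemma:low-degree}).
After this, a few inequalities finish the proof. We need no character
tables and no search.

The five Heisenberg invariant cubics that appear below go back to
Coble (see \cite{Be03}). Treating monomial matrices first and a Fourier
transform afterwards is a familiar method in the invariant theory of
Clifford groups, and so is the construction of invariants from
self-dual codes (see \cite{NRS01}). Sorting the vectors of a
representation of a symplectic group by symmetric matrices underlies
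Howe's notion of rank (see \cite{GH17}).

\smallskip

From now on $G$ is the group of Theorem~\ref{theorem:main}, and
$\HH=3^{1+4}$ is its normal Heisenberg subgroup. Since $\Sp_4(3)$ is
perfect and $[G,\HH]=\HH$, the group $G$ is perfect. Let us recall its
standard model (cf.~\cite{NRS01}). Put $E=\F_3^2$ and
$\zeta=e^{2\pi\sqrt{-1}/3}$. Let $R=\bigoplus R_m$ be the polynomial
ring in nine variables $x_p$, where $p=(u,v)\in E$. Affine
transformations of $E$ act on $R$ by permuting the variables. We also
have the substitutions
$$
D_{\varphi}\colon x_p\mapsto\zeta^{\varphi(p)}x_p,
\qquad
\Phi\colon x_{(u,v)}\mapsto\sum_{j\in\F_3}\zeta^{vj}x_{(u,j)},
$$
where $\varphi\in\F_3[u,v]$ has degree at most $2$. A faithful
nine-dimensional representation of $\HH$ is irreducible, and in
suitable coordinates $\HH$ is generated by the translations and the
$D_\varphi$ with $\deg\varphi\le 1$. The normalizer of $\HH$ in
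$\GL_9(\C)$ is an extension of $\Sp_4(3)$ by $\C^*\HH$, so it equals
$\C^*G$. It is generated by the scalars, the affine transformations,
the $D_\varphi$, and $\Phi$. (Without $\Phi$ one gets the preimage of
the stabilizer of a Lagrangian plane, which is a maximal subgroup of
$\Sp_4(3)$.)

In particular, $\C^*G$ contains the shear
$\theta\colon x_{(u,v)}\mapsto x_{(u,v+u)}$ and the Fourier transform
in both coordinates $\Psi\colon x_p\mapsto\sum_{p'}\zeta^{p\cdot p'}x_{p'}$.
Both $\theta$ and $\Phi$ commute with $D_u$ and $D_{u^2}$, and
\begin{equation}
\label{equation:Fourier}
\Phi\theta=D_{uv}\Phi,
\qquad
\Psi\Big(\sum_p x_p^m\Big)=9\sum_{p_1+\ldots+p_m=0}x_{p_1}\cdots x_{p_m}.
\end{equation}

For a column vector $p\in E$, write $p^2$ for the symmetric matrix
$pp^{T}$. Define the \emph{weight} of a monomial $x_{p_1}\cdots x_{p_m}$
to be the pair
$$
(s,Q)=\Big(\sum p_i,\ \sum p_i^2\Big).
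$$
The weight spaces in $R_m$ are the common eigenspaces of the
$D_\varphi$. Hence a $G$-invariant subspace of $R_m$ is the direct sum
of its weight spaces, and the affine group permutes them. We call a
weight \emph{centered} if $s=0$.

\begin{remark}
\label{remark:nine}
The translation by $p$ replaces $s$ by $s+mp$. So if $3\nmid m$, every
weight has nine distinct translates, exactly one of which is centered,
and the dimension of every $G$-invariant subspace of $R_m$ is divisible
by~$9$.
\end{remark}

\begin{remark}
\label{remark:eighty}
The group $G$ permutes the $80$ non-trivial characters of
$\HH/Z(\HH)\cong\F_3^4$ transitively. So if $Z(\HH)$ acts trivially on
a $G$-representation $W$ and $\dim W<80$, then $\HH$ acts trivially
on~$W$. This applies to any $G$-invariant $W\subset R_m$ with $3\mid m$
and $\dim W<80$. In this case all weights of $x_pW$ have $s=p$, and
therefore $\dim R_1W=9\dim W$.
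\end{remark}

The group $\GL_2(\F_3)$ has five orbits on the $27$ symmetric matrices:
zero, two orbits of four matrices of rank one, the six matrices of
determinant $1$, and the twelve matrices of determinant $-1$. We call
the last twelve, and the corresponding centered weights, \emph{split}.
Each of the $15$ non-split matrices equals $-a^2-b^2$ for a unique
unordered pair of elements $a,b$ of the five-element set $E/\pm 1$,
where $a=b$ is allowed.

For $a\in E/\pm 1$ put $y_a=x_ax_{-a}$. Let $L_a$ be the span of the
monomials $x_{p-a}x_px_{p+a}$, $p\in E$, and let $\sigma_a$ be the sum
of the distinct ones. Thus $L_0$ is spanned by the nine cubes, and for
$a\ne 0$ the three monomials in $L_a$ correspond to the lines parallel
to $a$. Both $y_a$ and $L_a$ have weight $(0,-a^2)$, and every centered
cubic monomial lies in some $L_a$.

\begin{remark}
\label{remark:cubics}
The five cubics $\sigma_a$ form a basis of the $G$-representation
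$C=R_3^{\HH}$, and $C$ is irreducible. Indeed, their weights are
distinct and $\GL_2(\F_3)$ permutes four of them transitively, so a
non-trivial decomposition of $C$ would have $\C\sigma_0$ as a summand.
But $\Psi\sigma_0\notin\C\sigma_0$ by~\eqref{equation:Fourier}.
\end{remark}

\begin{lemma}
\label{lemma:monomials}
The following assertions hold.
\begin{itemize}
\item[(i)] If two monomials have the same degree and weight, then the
difference $e\colon E\to\Z$ of their exponents is an affine function
modulo $3$. If they are distinct and have degree at most~$3$, then both
lie in some $L_a$.
\item[(ii)] A quartic monomial of weight $(0,-a^2-b^2)$ equals $y_ay_b$
if $a$ and $b$ are non-zero, and is divisible by $x_0$ otherwise.
\item[(iii)] A quintic monomial of weight $(0,-a^2-b^2)$ lies in
$y_aL_b$ or in $y_bL_a$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $\sum_p e(p)\varphi(p)=0$ in $\F_3$ whenever
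$\deg\varphi\le 2$. These are six independent conditions on nine
values. Affine functions satisfy them, because a polynomial of degree
at most $3$ has zero sum over $E$. So $e$ is affine modulo $3$. Let the
monomials be distinct and of degree at most~$3$. If $e\equiv 0$, they
are cubes. Otherwise $e$ is non-zero at six or more points, so they are
the products of the variables along the parallel lines $e=1$ and $e=-1$.

Now take a centered monomial of degree $4$ or $5$. If it is divisible
by a centered cubic monomial, then it lies in some $x_0L_a$ or
$y_aL_b$. If not, its exponents are at most $2$, and its support
contains no line. A subset of $E$ that contains no line has at most
four points, and if it has four, it is a parallelogram. The condition
$s=0$ now leaves only the monomials $y_ay_b$, from the exponents $(2,2)$
and $(1,1,1,1)$, and the monomials
$$
x_ax_bx_{a+b}^2,\qquad x_a^2x_b^2x_{a+b},\qquad x_0x_ax_bx_{a+b}^2
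$$
with linearly independent $a$ and $b$. The last three have the split
matrix $Q=\pm(ab^T+ba^T)$. Since a non-split matrix determines its pair
$a,b$, we obtain (ii) and (iii).
\end{proof}

The next lemma allows us to ignore split weights.

\begin{lemma}
\label{lemma:non-split}
If $3\nmid m$, then every non-zero $G$-invariant subspace
$W\subset R_m$ has a non-split centered weight.
\end{lemma}

\begin{proof}
Take $0\ne F\in W$ of centered weight $(0,Q)$. If $Q$ is split, we may
assume that $Q=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Then $F$, $\theta F$ and $\theta^2F$ have distinct weights, so their sum
$F'$ is non-zero. It is fixed by $D_u$, $D_{u^2}$ and $\theta$. By
\eqref{equation:Fourier}, the form $\Phi F'\in W$ is fixed by $D_u$,
$D_{u^2}$ and $D_{uv}$. Thus $W$ has a weight with
$\sum u_i=\sum u_i^2=\sum u_iv_i=0$. A translation along the $v$-axis
makes this weight centered and preserves the three equalities. The
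resulting matrix has determinant $0$.
\end{proof}

\begin{lemma}
\label{lemma:semiinvariants}
The group $G$ has a semi-invariant of degree $12$, and has none of
degree~$9$.
\end{lemma}

\begin{proof}
Let $M\subset\F_3^{12}$ be a subspace such that
$(1,\ldots,1)\in M=M^{\perp}$, for example the ternary Golay code with
a suitable choice of signs of the coordinates. The non-zero form
$$
\sum_{\mathbf{u},\mathbf{v}\in M}\ \prod_{i=1}^{12}x_{(u_i,v_i)}
$$
is fixed by the affine transformations and by the $D_\varphi$. The
substitution $\Phi$ multiplies it by $|M|$, because
$\sum_{\mathbf{v}\in M}\zeta^{\mathbf{v}\cdot\mathbf{j}}$ equals $|M|$
for $\mathbf{j}\in M$ and vanishes otherwise. So it is a semi-invariant.

Let $F$ be a semi-invariant of degree $9$. It is an invariant, since
$G$ is perfect. An affine reflection $\tau$ of $E$ permutes the
variables by three transpositions, so $c\tau\in G$ for some $c$ with
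$c^9=-1$. Hence $\tau F=-F$. To see that $F=0$, it remains to check that
each monomial of $F$ is fixed by a reflection. The weight of $F$ is
$\GL_2(\F_3)$-invariant, so it is the weight $(0,0)$ of $x_0^9$. By
Lemma~\ref{lemma:monomials}(i), the exponents of a monomial of $F$ form
an affine function modulo $3$. If this function is zero, the monomial is
$(x_px_{p'}x_{p''})^3$. Then we take a reflection that fixes a line
through $p,p',p''$ pointwise or, if there is no such line, the one that
fixes $p$ and swaps $p'$ and $p''$. If the function is non-zero, its
values in $\{0,1,2\}$ add up to at least $9$, so they are the exponents
themselves. Then the exponents are constant along three parallel lines,
and we take a reflection preserving each of these lines.
\end{proof}

In the next two lemmas $I\subset R$ is the homogeneous ideal of a
non-empty irreducible $\bar{G}$-invariant subvariety of $\P^8$. It
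contains no variable, since otherwise it would contain all of them.
Being prime, it contains no monomial, and monomial factors can be
cancelled from its elements.

\begin{lemma}
\label{lemma:low-degree}
One has $I_1=I_2=0$, and either $I_3=0$ or $I_3=C$. Moreover,
$I_4=R_1I_3$ and $I_5=R_2I_3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:monomials}(i), we have $I_1=I_2=0$, and $I_3$ lies in
the $21$-dimensional space $\bigoplus L_a$. So $I_3$ is $0$ or $C$ by
Remarks~\ref{remark:eighty} and~\ref{remark:cubics}.

Let $m\in\{4,5\}$. Applying Lemma~\ref{lemma:non-split} to a
$G$-invariant complement of $R_{m-3}I_3$ in $I_m$, we see that it
suffices to show that every $F\in I_m$ of weight $(0,-a^2-b^2)$ lies in
$R_{m-3}I_3$. If $m=4$, or if $m=5$ and $a=\pm b$, then $F$ is a
monomial times a cubic by Lemma~\ref{lemma:monomials}, and we are done.
So we may assume that
$$
F=y_aP+y_bP',\qquad P\in L_b,\quad P'\in L_a,
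$$
where $a\ne 0$, and $b$ is either zero or not parallel to $a$.

Let $\Gamma\subset\GL_2(\F_3)$ be the group of maps that fix $b$ and
preserve each line parallel to $a$. It fixes $y_a$, $y_b$ and $P'$. For
$\gamma\in\Gamma$ we get $y_a(P-\gamma P)=F-\gamma F\in I$, so that
$P-\gamma P\in I_3$. After averaging, we may thus assume that $P$ is
$\Gamma$-invariant. If $b=0$, the $\Gamma$-orbits in $E$ are $\{0\}$,
$\{\pm a\}$ and the two remaining lines parallel to $a$. If $b\ne 0$,
then $\Gamma$ swaps the two monomials of $L_b$ other than $x_0y_b$. In
both cases $P=cx_0y_b+P_1$, where $c\in\C$ and $P_1$ is fixed by the
translation $t$ by $a$. Put $P_2=P'+cx_0y_a\in L_a$. Then
$$
F=y_aP_1+y_bP_2.
$$
The translation $t$ fixes $x_0y_a$, $P_1$ and $P_2$. Therefore
$$
x_0F-t(x_0F)=\big(x_0y_b-t(x_0y_b)\big)P_2\in I.
$$
The first factor is a difference of two distinct monomials of $L_b$, so
it is not in $C$, and hence not in $I$. Thus $P_2\in I_3$. Then
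$y_aP_1\in I$, so $P_1\in I_3$ and $F\in R_2I_3$.
\end{proof}

\begin{lemma}
\label{lemma:sextics}
If $I_3=0$ and $\dim I_6<12$, then $\dim I_6$ is divisible by $4$.
\end{lemma}

\begin{proof}
By Remark~\ref{remark:eighty}, all elements of $I_6$ are translation
invariant and all weights of $I_6$ are centered. None of them is split,
since $\dim I_6<12$. Matrices of rank one form orbits of length $4$, so
it suffices to show that a form $F\in I_6$ of weight $(0,-a^2-b^2)$
vanishes if $a$ and $b$ are independent or both zero. Any monomial of
$F$ has a translate divisible by $x_0$, and this translate has the same
weight. So $F\in L_aL_b$ by Lemma~\ref{lemma:monomials}(iii).

If $a$ and $b$ are independent, the translations permute the nine
monomials of $L_aL_b$ transitively. So $F$ is a multiple of
$\sigma_a\sigma_b\notin I$, and $F=0$.

Let $a=b=0$, so that $F$ is a quadratic form in the cubes $x_p^3$. The
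form $\Phi F\in I_6$ is fixed by $D_{u^2}$, so its weights have
$Q_{11}=0$. As they are not split, they also have $Q_{12}=0$. Thus
$D_{uv}$ fixes $\Phi F$, and $\theta$ fixes $F$ by
\eqref{equation:Fourier}. The same holds for all images of $F$ under
$\GL_2(\F_3)$. Hence $F$ is fixed by all conjugates of $\theta$ in this
group, and so by $\SL_2(\F_3)$. Since $E\rtimes\SL_2(\F_3)$ is doubly
transitive on $E$, we get $F=c\sum x_p^6+c'\sigma_0^2$. The form
$\Psi(\sigma_0^2)$ is the square of an element of $C$, so it has no
split weights. On the other hand, $\Psi(\sum x_p^6)$ involves every
centered sextic monomial by \eqref{equation:Fourier}, including the
split monomial $y_{(1,0)}^2y_{(0,1)}$. As $\Psi F\in I_6$, we get
$c=0$. Then $c'=0$, because $\sigma_0\notin I$.
\end{proof}

We now turn to Theorem~\ref{theorem:main}. The semi-invariant of degree
$12$ gives $\lct(\P^8,\bar{G})\le 12/9=4/3$. By
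Theorem~\ref{theorem:criterion}, it remains to show that
$\lct(\P^8,\bar{G})\ge 10/9$. Assume the contrary. Then there is a
$\bar{G}$-invariant effective $\Q$-divisor $\Delta$ of degree less than
$10$ such that $(\P^8,\Delta)$ is log canonical but not Kawamata log
terminal. Let $S_1,\ldots,S_r$ be the $\bar{G}$-orbit of a minimal
center, and let $V$ be the union of the $S_i$. By
Theorem~\ref{theorem:centers}(i), this union is disjoint. Choosing
$\Delta'$ of degree less than $10$ as in (iii) and applying (iv) to it,
we get
\begin{equation}
\label{equation:vanishing}
H^i\big(\mathcal{I}_V(m)\big)=0\quad\text{for all $i\ge 1$ and $m\ge 1$.}
\end{equation}

\begin{lemma}
The variety $V$ is irreducible.
\end{lemma}

\begin{proof}
The restriction map $R_1\to\bigoplus H^0(\OO_{S_i}(1))$ is surjective by
\eqref{equation:vanishing}, and injective because $R_1$ is irreducible.
The projectors onto the summands span a $G$-invariant subspace of
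$\mathrm{End}(R_1)$ of dimension $r\le 9$. They commute with $\HH$ by
Remark~\ref{remark:eighty}, so $r=1$ by Schur's lemma.
\end{proof}

Thus Lemmas~\ref{lemma:low-degree} and~\ref{lemma:sextics} apply to the
ideal $I$ of $V$. Put $n=\dim V$, $d=\deg V$ and $q_m=\dim I_m$. Write
the Hilbert polynomial of $V$ as
$$
\chi\big(\OO_V(m)\big)=\sum_{k\ge 1}w_k\binom{m-1}{k-1},
$$
so that $w_{n+1}=d$, and $w_k=0$ for $k>n+1$. Counting monomials by the
size of their support gives
$\dim R_m=\sum_k\binom{9}{k}\binom{m-1}{k-1}$. Hence
\eqref{equation:vanishing} shows that for all $m\ge 1$
\begin{equation}
\label{equation:q}
q_m=\sum_{k=1}^{m}f_k\binom{m-1}{k-1},
\qquad\text{where}\quad f_k=\binom{9}{k}-w_k.
\end{equation}

\begin{lemma}
\label{lemma:curve}
If $n\ge 1$, then $nd<2w_n$.
\end{lemma}

\begin{proof}
Since $V$ is normal, its section by $n-1$ general hyperplanes is a
smooth irreducible curve $Y$ lying in the smooth locus of $V$. Let $g$
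be its genus. Theorem~\ref{theorem:centers}(ii) gives $K_V\cdot Y<d$, so
$2g-2<nd$ by adjunction. The Hilbert polynomial $dm+1-g$ of $Y$ is the
$(n-1)$-st backward difference of that of $V$, which is $w_n+d(m-n)$.
Hence $w_n=nd+1-g>nd/2$.
\end{proof}

\begin{lemma}
\label{lemma:no-quintics}
One has $q_m=0$ for $m\le 5$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lemma:low-degree} and Remark~\ref{remark:eighty}
give $I_3=C$ and
$$
q_1=q_2=0,\qquad q_3=5,\qquad q_4=45,\qquad q_5\le 5\dim R_2=225.
$$
By \eqref{equation:q}, we get $f_3=5$, $f_4=30$ and $f_5=q_5-150\le 75$.
So $w_4=96$ and $w_5\ge 51$. In particular, $n\ge 4$. If $n=4$, then
$d=w_5$, and Lemma~\ref{lemma:curve} gives $204<192$. Thus $n\ge 5$.

On the other hand, $V$ meets the torus $T\subset\P^8$ where no
coordinate vanishes. For each of the four directions $a\ne 0$, divide
two of the monomials of $L_a$ by the third. We obtain eight characters
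$z_a,z_a'$ of $T$. Two non-parallel lines meet in one point, so the
exponent vectors in $\Z^9$ that belong to different directions are
orthogonal. Hence the eight characters are independent, and they define
a finite map $T\to(\C^*)^8$. Since $\sigma_a\in I$, this map sends
$V\cap T$ into the product of the four curves $1+z_a+z_a'=0$. So
$n\le 4$, which is a contradiction.
\end{proof}

It follows that $f_1=\ldots=f_5=0$ and $w_4=w_5=126$. So $n\ge 4$, and
$n\ne 4$ by Lemma~\ref{lemma:curve}. Also $d\ge 6$, because $V$ lies in a
hypersurface of degree $d$, namely the cone over a general projection of
$V$ to $\P^{n+1}$.

If $n=7$, then $V$ appears in $\Delta$ with coefficient $1$, so
$6\le d\le 9$ and $q_d=1$. This contradicts Lemma~\ref{lemma:sextics}
for $d=6$, Remark~\ref{remark:nine} for $d\in\{7,8\}$, and
Lemma~\ref{lemma:semiinvariants} for $d=9$.

Thus $n$ is $5$ or $6$. Then $w_8=0$, and \eqref{equation:q} gives
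\begin{equation}
\label{equation:678}
q_6=84-w_6,\qquad q_7=6q_6+36-w_7,\qquad q_8=7q_7-21q_6+9.
\end{equation}
We have $w_6=d$ if $n=5$, and $w_6>3d$ if $n=6$. In both cases $q_6<80$,
so $q_7\ge 9q_6$ by Remark~\ref{remark:eighty}. This means that
$$
3q_6\le 36-w_7.
$$
If $n=5$, we get $q_6\le 12$ and $d\ge 72$, whereas $5d<252$ by
Lemma~\ref{lemma:curve}.

Therefore $n=6$. Then $w_7=d>0$, so $q_6<12$, and $4\mid q_6$ by
Lemma~\ref{lemma:sextics}. Since $9$ divides $q_7$ and $q_8$, the last
equality in \eqref{equation:678} gives $3\mid q_6$. Hence $q_6=0$. Now
$w_6=84$, so $d<28$ by Lemma~\ref{lemma:curve}. As $q_7=36-d$, we
conclude that
$$
8<q_7<36,\qquad q_8=7q_7+9<9q_7.
$$

In degree $7$, a centered weight with $Q\ne 0$ has at least $9\cdot 4=36$
images under the affine group. So every weight of $I_7$ is a translate
of $(0,0)$, that is, it equals the weight $(p,p^2)$ of some variable
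$x_p$. Write $I_7=\bigoplus W_p$ accordingly. Since $q_8<9q_7$, the
kernel of the multiplication map $R_1\otimes I_7\to I_8$ contains a
non-zero weight vector. The weight of $x_p\otimes W_{p'}$ is that of
$x_px_{p'}$, and it determines the pair $\{p,p'\}$ by
Lemma~\ref{lemma:monomials}(i). Hence there is a relation
$$
x_pF=x_{p'}F'
$$
with $p\ne p'$ and non-zero $F,F'\in I_7$. Then $F/x_{p'}$ is a non-zero
element of $I_6$, which is impossible because $q_6=0$.
Theorem~\ref{theorem:main} is proved.

\end{document}
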